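\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\ALCI}{\ensuremath{\mathcal{ALCI}}}
\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\fin}{\models_{\mn{fin}}}
\newcommand{\val}{\mn{val}}

\title{On Finite and Unrestricted Entailment of\\ Homomorphism-Closed MSO Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider queries that are definable in monadic second-order logic and closed
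under homomorphisms. Their \emph{unrestricted} entailment is decidable for the
usual description logics with tree-like models. We prove that their
\emph{finite} entailment is undecidable. This holds for one fixed query and
knowledge bases that lie in both \EL{} and OWL~2~QL, and also for one fixed
knowledge base with two concept inclusions. We then give an effective dichotomy:
for an \ALCI{} knowledge base in normal form, finite entailment of such queries
is decidable exactly when its finite models can be unravelled into finite models
of bounded treewidth.
\end{abstract}

\section{Introduction}

Many decidability results for querying data under an ontology rest on two
observations. The query is closed under homomorphisms, so a counter-model can be
unravelled into a tree-like one. The query is also definable in monadic
second-order logic (MSO), so tree automata can search for a tree-like
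counter-model. This is the pattern behind the algorithms for regular path
queries in expressive description logics (DLs)~\cite{CEO14,GGIJM19}, and Feller
et al.~\cite{FLOR25} have developed it into a general framework. As far as
decidability is concerned, the syntax of the query language plays no role.

Nothing comparable is available when only finite models are admitted, as is
usual in databases, because unravelling destroys finiteness. Finite entailment
has instead been shown decidable one case at a time. For conjunctive queries,
the cases include the guarded fragment~\cite{BGO14}, logics with counting and
inverse roles~\cite{Ros08,Pra09,ILS14}, and logics with transitive
roles~\cite{GIM18}. Gogacz et al.~\cite{GGIJM19} cover number restrictions on
transitive roles by describing which tree-like counter-models can be folded into
finite ones. Their method handles positive existential queries, and they point
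out that path queries appear to need another tool. Unions of conjunctive regular
path queries were later treated for $\mathcal{ALC}$~\cite{GGIM22}.

This paper asks whether these results are instances of a general theorem, as
their unrestricted counterparts are. There are two questions. First, is finite
entailment decidable for all homomorphism-closed MSO queries, at least for basic
DLs? Second, if it is not, for which knowledge bases (KBs) is it decidable?

Earlier negative results do not answer them. Finite entailment of conjunctive
queries is undecidable for $\mathcal{SHOIF}$~\cite{Rud16}, but that logic has no
tree-like model property to begin with. Undecidability for lightweight DLs is
known for queries with negation~\cite{MO26}, which are not closed under
homomorphisms. Rule sets with universal models of bounded treewidth need not be
finitely controllable~\cite{OT26}, but failure of finite controllability is
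compatible with decidability, as several of the results above show. The usual
grid encodings also meet an obstacle: a homomorphism-closed query can forbid
patterns in a counter-model, but it cannot force the squares of a grid to close.

We answer both questions. In Sect.~\ref{sec:query} we define a
homomorphism-closed query $Q$ in terms of the running time of a counter machine.
In Sect.~\ref{sec:mso}, the technical core, we prove that $Q$ is definable in
MSO. In Sect.~\ref{sec:undec} we conclude that finite entailment of this one
query is undecidable, even for TBoxes that contain only inclusions
$A\sqsubseteq B$ and $A\sqsubseteq\exists r.B$ (Theorem~\ref{thm:undec}). The
result thus applies to \EL, to OWL~2~QL, and to all their extensions, including
the logics of~\cite{GGIJM19}. In Sect.~\ref{sec:dich} we classify the individual
\ALCI{} KBs in normal form (Theorem~\ref{thm:dich}). Finite entailment of
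homomorphism-closed MSO queries from such a KB is decidable if and only if the
KB has a finite tree-like model property, and one can decide whether it does.
The inclusions $A\sqsubseteq\exists r.A$ and $A\sqsubseteq\exists s.A$ with the
assertion $A(a)$ already fall on the undecidable side.

The dichotomy is in the spirit of Seese's theorem, which ties decidability of
MSO with edge quantifiers to bounded treewidth~\cite{See91}. Our proof borrows
several known ideas. Equal cardinality of sets lets MSO check computations on
words; see~\cite{KR03}. Systems of disjoint paths are used to define structure
in MSO by Kreutzer and Tazari~\cite{KT10}. We obtain such paths by a variant of
Mader's argument that dense graphs have highly connected subgraphs~\cite{Mad72}.
Forbidding dense sets with a small boundary is suggested by Hrushovski's
constructions; see~\cite{EHN19}. What is new is a family of forbidden patterns
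that is closed under homomorphisms and whose minimal members are connected well
enough for MSO to count in them.

\section{Preliminaries}

\subsection{Description Logics}

A \emph{role} $\rho$ is a role name $r$ or its inverse $r^-$, and $(r^-)^-=r$.
An \ALCI{} \emph{TBox in normal form} is a finite set of concept inclusions
\[
 \textstyle A_1\sqcap\dots\sqcap A_i\sqsubseteq B_1\sqcup\dots\sqcup B_j,\qquad
 A\sqsubseteq\forall\rho.B,\qquad A\sqsubseteq\exists\rho.B,
\]
where all $A$'s and $B$'s are concept names. We allow $i=0$ and $j=0$, which
stand for $\top$ and $\bot$. An \emph{ABox} $\Aa$ is a finite non-empty set of
assertions $A(a)$ and $r(a,b)$, and $\mn{ind}(\Aa)$ is its set of individuals.
Throughout, a \emph{KB} is a pair $\Kk=(\Tt,\Aa)$ with $\Tt$ in normal form.

\subsection{Interpretations}

Interpretations $\Ii=(\Delta^\Ii,\cdot^\Ii)$ and models are defined as usual,
with each individual interpreted as itself. A \emph{homomorphism} preserves
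concept names and role names, and fixes the individuals of the KB under
consideration, if there is one. The \emph{treewidth} of $\Ii$ is that of the
undirected graph formed by its role edges.

\subsection{Ontology-mediated Query Entailment}

MSO quantifies over elements and over arbitrary sets of elements. An \emph{HMSO
query} is an MSO sentence $\varphi$ such that $\Ii\models\varphi$ implies
$\Jj\models\varphi$ whenever $\Ii$ maps homomorphically to $\Jj$, for finite and
infinite $\Ii,\Jj$ alike. It may mention the individuals of the KB. Positive
existential regular path queries and monadic Datalog queries are examples;
see~\cite{BKR21} for a study of such sentences on finite structures. The class
is defined semantically, so a decision procedure has to be correct only on
inputs from the class. Our reductions produce only such inputs.

We write $\Kk\models\varphi$ if $\varphi$ holds in all models of $\Kk$, and
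$\Kk\fin\varphi$ if it holds in all finite ones.

\begin{fact}[\cite{Cou89,Cou90}]\label{fact:tw}
Given $k$ and an MSO sentence, one can decide whether the sentence has a finite
model of treewidth at most $k$, and whether it has a countable one.
\end{fact}

Each model of $\Kk$ unravels into a countable model of treewidth at most
$|\mn{ind}(\Aa)|$ that maps homomorphically to it. Hence $\Kk\models\varphi$ is
decidable for HMSO queries. Finite entailment is in $\Pi^0_1$, since finite
counter-models can be enumerated.

\section{A Homomorphism-Closed Query}\label{sec:query}

Fix a deterministic machine $U$ with $d$ counters. On input $\ell\ge1$ it starts
with $\ell$ in the first counter and zero in the others. We choose $U$ so that
the set of inputs on which it halts is $\Sigma^0_1$-complete~\cite{Min67}. Write
a configuration with state $q$ and counter values $c_1,\dots,c_d$ as the word
$q\,a_1^{c_1}\cdots a_d^{c_d}$, and a run as the concatenation of its
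configurations. Let $n_\ell$ be the length of this word for the run on input
$\ell$, with $n_\ell=\infty$ if $U$ does not halt. Note that $n_\ell>\ell$.

The query uses role names $r,s$ and concept names $\mn{Start}$, $\mn{Head}$,
$\mn{Tail}$. It reads an interpretation as a system of linked lists, in which
$r$ points to the next cell and $s$ to the content of a cell. A \emph{marked
interpretation} is a pair $(\Ii,E)$, where $E\subseteq\Delta^\Ii$ indicates
where lists end. For such a pair we use the following terms.

\begin{itemize}
\item A \emph{cell} is an element with an $s$-successor. A \emph{step} is a pair
$(x,y)\in r^\Ii$ with $x\in\mn{Head}^\Ii$ or $x\notin E$.
\item A \emph{node} is a class of the least equivalence relation that contains
all steps and relates any two $s$-successors of the same element. We write $[x]$
for the node of $x$. For a cell $x$, $\val(x)$ is the node containing its
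$s$-successors.
\item $G$ is the undirected graph on the nodes that has an edge between $[x]$
and $\val(x)$ for each cell~$x$.
\item We put $\val(x)\prec\val(y)$ for each step $(x,y)$ between cells. The pair
$(\Ii,E)$ is \emph{cyclic} if $\prec$ has a cycle, possibly a loop, and
\emph{acyclic} otherwise.
\end{itemize}

A \emph{list} $L$ is a sequence of cells $x_1,\dots,x_p$ together with a number
$m$, $1\le m<p$, such that each $(x_i,x_{i+1})$ is a step and
\[
 x_1\in\mn{Start}^\Ii,\qquad x_1,\dots,x_m\in\mn{Head}^\Ii,\qquad
 x_{m+1},\dots,x_p\in\mn{Tail}^\Ii,\qquad x_p\in E.
\]
All its cells lie in one node, its \emph{owner}. Its \emph{entries} are
$\val(x_1),\dots,\val(x_p)$, and the first $m$ of them form its \emph{header}.
It is an \emph{$\ell$-list} if $m=3\ell$. Each entry is equal or adjacent in $G$
to the owner. If $(\Ii,E)$ is acyclic, the entries of a list are pairwise
distinct.

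A \emph{region} is a pair $(X,D)$ of disjoint finite sets of nodes with
$X\ne\emptyset$; we call $D$ its \emph{boundary}. A list is \emph{inner} if its
owner is in $X$ and its entries are in $X\cup D$.

\begin{definition}\label{def:obs}
Let $(\Ii,E)$ be acyclic, $(X,D)$ a region, $\ell\ge1$, and $n=n_\ell$. For
finite $k$, a non-empty set $K\subseteq X$ is \emph{$k$-dense} if each node of
$K$ owns an inner $\ell$-list with at least $3k$ entries in $K\cup D$. The
region is an \emph{$\ell$-obstruction} if
\begin{enumerate}[label=\textup{(O$_\arabic*$)},leftmargin=*]
\item\label{o1} each non-empty $Z\subseteq X$ contains the owner of an inner
$\ell$-list with fewer than $3n$ entries in $Z$; and
\item\label{o2} for some finite $k\in\{\ell,n\}$, we have $|D|\le2k$ and $X$ has
a $k$-dense subset.
\end{enumerate}
The query $Q$ holds in $\Ii$ if, for every $E\subseteq\Delta^\Ii$, the pair
$(\Ii,E)$ is cyclic or has an $\ell$-obstruction for some $\ell\ge1$.
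\end{definition}

Condition~\ref{o1} says that the nodes of $X$ can be deleted one by one, so that
each has a list with few remaining entries when its turn comes. For $n=\infty$
it only says that each node of $X$ owns an inner $\ell$-list. The reduction
itself will produce obstructions with an empty boundary. The others are included
to make $Q$ definable in MSO.

\begin{lemma}\label{lem:hom}
$Q$ is closed under homomorphisms.
\end{lemma}

\begin{proof}
Let $h\colon\Ii\to\Jj$ be a homomorphism, let $\Ii\models Q$, and let $(\Jj,E')$
be acyclic. Put $E=h^{-1}(E')$. Then $h$ preserves cells and steps. It induces a
map on nodes, also written $h$, that commutes with $\val$ and preserves $\prec$.
So $(\Ii,E)$ is acyclic and has an $\ell$-obstruction $(X,D)$. Moreover, $h$
maps $\ell$-lists to $\ell$-lists, and it is injective on the entries of each
list because $(\Jj,E')$ is acyclic.

Take $k$ and a $k$-dense set $K$ as in~\ref{o2}, and put
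\[
 D'=h(D),\qquad X'=h(X)\setminus D',\qquad K'=h(K)\setminus D'.
\]
Each node of $K$ owns an $\ell$-list whose image has all its entries in
$X'\cup D'$ and at least $3k$ of them in $K'\cup D'$. Since $|D'|\le2k$, the set
$K'$ is non-empty. Thus $(X',D')$ is a region, $K'$ is $k$-dense in it,
and~\ref{o2} holds.

For~\ref{o1}, let $Z'\subseteq X'$ be non-empty. Take the list $L$
that~\ref{o1} provides for $Z=X\cap h^{-1}(Z')$. Its image is inner and has its
owner in $Z'$. No node of $D$ is mapped into $Z'$, so the entries of the image
that lie in $Z'$ come from entries of $L$ in $Z$. There are fewer than $3n_\ell$
of these.
\end{proof}

\section{Definability in MSO}\label{sec:mso}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{thm:mso}
$Q$ is definable in MSO, over finite and infinite interpretations.
\end{theorem}

Nodes are the classes of an MSO-definable equivalence relation, so formulas can
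quantify over nodes and sets of nodes, and cyclicity is definable. Formulas can
also quantify over sets of edges of $G$, by quantifying over the cells that give
rise to them. From now on $(\Ii,E)$ is acyclic.

A list is determined by its set of cells and the subset of its first $m$ cells.
A set of cells is the set of cells of a finite sequence of steps exactly if
reachability by steps inside the set orders it linearly, and each non-empty
subset has a least and a greatest element. Hence formulas can quantify over
lists, and can refer to their owners, their headers, and the order of their
entries.

The difficulty lies in the cardinalities in Definition~\ref{def:obs}. We use a
test for equal cardinality that is always sound, and show that it is complete
inside minimal regions.

\subsection{Comparing Cardinalities}

For sets of nodes $Y,W$, let $\mn{link}(Y,W)$ say that $G$ has a spanning
subgraph in which each connected component that meets $Y\cup W$ contains exactly
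one node of $Y$ and exactly one node of $W$. This implies $|Y|=|W|$. Conversely,
$\mn{link}(Y,W)$ holds if $|Y|=|W|$ is finite and there are $|Y|$ disjoint paths
from $Y$ to $W$, where paths of length zero are allowed.

Let $\mn{eq}(Y,Y')$ say that $Y$ and $Y'$ can be partitioned into possibly empty
sets $Y_1,\dots,Y_4$ and $Y'_1,\dots,Y'_4$ so that, for each $i$, some $W_i$
satisfies both $\mn{link}(Y_i,W_i)$ and $\mn{link}(Y'_i,W_i)$. Let
$\mn{triple}(Y,R)$ say that $Y$ is the disjoint union of three sets, each
related to $R$ by $\mn{eq}$. These are MSO formulas, and
\begin{equation}\label{eq:sound}
 \mn{eq}(Y,Y')\ \text{ implies }\ |Y|=|Y'|.
\end{equation}

Fix $\ell\ge1$ and $n=n_\ell$. Let $(X,D)$ be a region, let
$T\subseteq X\cup D$, and let $C$ be a connected component of $G[X\cup D]-T$
that meets $X$. The \emph{part at $C$} is the region
\[
 \big(X\cap C,\ (D\cap C)\cup T\big).
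\]
It is \emph{proper} if $C\cup T\ne X\cup D$.

\begin{lemma}\label{lem:part}
An inner list of $(X,D)$ with owner in $C$ is inner for the part at $C$. If $K$
is $k$-dense and meets $C$, then $K\cap C$ is $k$-dense in the part. If $(X,D)$
satisfies~\ref{o1}, so does the part.
\end{lemma}

\begin{proof}
The entries of such a list lie in $X\cup D$ and are equal or adjacent to its
owner. Hence they lie in $C\cup T$. Those in $K\cup D$ lie in
$(K\cap C)\cup(D\cap C)\cup T$. The last claim follows from the first.
\end{proof}

A region $(X,D)$ is \emph{tight} if each node of $X$ owns an inner $\ell$-list,
the region satisfies~\ref{o2}, and none of its proper parts does. We write $K_k$
for the union of its $k$-dense sets, which is $k$-dense unless it is empty. In a
tight region $K_\ell=X$, because an $\ell$-list has more than $3\ell$ entries.

\begin{lemma}\label{lem:count}
Let $(X,D)$ be tight, and let $k\in\{\ell,n\}$ be finite with
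$K_k\ne\emptyset$. Then $|K_k|\ge k$, and $\mn{eq}(Y,Y')$ holds for all
$Y,Y'\subseteq K_k\cup D$ with $|Y|=|Y'|\le k$.
\end{lemma}

\begin{proof}
Let $t$ be the largest finite member of $\{\ell,n\}$ with $K_t\ne\emptyset$.
Then $k\le t$ and $K_t\subseteq K_k$, and $|D|\le2t$ by~\ref{o2}. Some list has
at least $3t$ distinct entries in $K_t\cup D$, so $|K_k|\ge|K_t|\ge t\ge k$.

\smallskip\noindent\emph{Claim 1.} If $T\subseteq X\cup D$ and $|T|<k$, then
$K_k\setminus T$ lies in a single component $C$ of $G[X\cup D]-T$, and $C$ meets
$K_t$.

\smallskip
Some component meets $K_t$, since $|K_t|>|T|$. Suppose that two do. One of them
contains at most $t$ nodes of $D$. The part at that component is proper, has a
boundary of size at most $t+|T|\le2t$, and has a $t$-dense set by
Lemma~\ref{lem:part}. This contradicts tightness. So exactly one component $C$
meets $K_t$, which settles the case $k=t$.

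Now let $k=\ell<t$, and suppose that another component $C'$ meets $X$. The part
at $C'$ is proper and has an $\ell$-dense set. By tightness its boundary has
more than $2\ell$ nodes, so $|D\cap C'|>\ell>|T|$. But then the part at $C$ has
a boundary of size at most $|D|-|D\cap C'|+|T|<2t$. It is proper and has a
$t$-dense set, again contradicting tightness.

\smallskip\noindent\emph{Claim 2.} If $Y\subseteq K_k$ or $Y\subseteq D$, and
$W\subseteq K_k$ satisfies $|Y|=|W|\le k$, then $\mn{link}(Y,W)$ holds.

\smallskip
Otherwise $G[X\cup D]$ does not have $|Y|$ disjoint paths from $Y$ to $W$. By
Menger's theorem, some $T\subseteq X\cup D$ with $|T|<|Y|$ meets all paths from
$Y$ to $W$ in this graph. Take $C$ from Claim~1. It contains the non-empty set
$W\setminus T$, so $Y\cap C=\emptyset$. As $Y\setminus T$ is non-empty, this
excludes $Y\subseteq K_k$. So $Y\subseteq D$, and the part at $C$ is proper and
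has a boundary of size at most $|D|-|Y|+|T|<2t$. It has a $t$-dense set, which
contradicts tightness.

\smallskip
To finish, fix a bijection between $Y$ and $Y'$. Sort its pairs into four
classes according to whether each of the two nodes lies in $K_k$ or in $D$. This
gives the sets $Y_i$ and $Y'_i$. By Claim~2, any $W_i\subseteq K_k$ of size
$|Y_i|$ is as required.
\end{proof}

\subsection{Recognizing Runs and Finite Sets}

Let $L$ be a list and $W$ a set of its entries. A labelling of $W$ by letters
spells a word, read in the order of $L$. That this word is a halting run of $U$
can be expressed by first-order conditions on the word, together with size
comparisons between the blocks $a_j^{c_j}$ of consecutive configurations. Each
comparison says that two blocks have equal size, possibly after removing one
position from one of them.

Let $\mn{run}(L,W)$ say that $W$ is a set of entries of $L$ with a labelling
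that satisfies these conditions, where each comparison is made by $\mn{eq}$, and
that $\mn{triple}(H,J)$ holds for the header $H$ of $L$ and the input block $J$
of the first configuration.

\begin{lemma}\label{lem:run}
Let $L$ be an $\ell$-list and $W$ a set of its entries.
\begin{enumerate}
\item If $\mn{run}(L,W)$ holds, then $n$ is finite and $|W|=n$.
\item If $L$ is inner for a tight region, $n$ is finite, and $W\subseteq K_n$
has $n$ elements, then $\mn{run}(L,W)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first point, \eqref{eq:sound} shows that $W$ spells a halting run on
input $|J|=\ell$, and $U$ is deterministic. For the second, label $W$ with that
run. The blocks are compared successfully by Lemma~\ref{lem:count} with $k=n$.
The header lies in $X\cup D$, and $J\subseteq X$ has $\ell$ elements. So
$\mn{triple}(H,J)$ holds by the same lemma with $k=\ell$.
\end{proof}

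Over infinite interpretations we must also ensure that $X$ is finite. A set
$\Gamma$ of cells defines a directed graph on $X$, with an arc from $[x]$ to
$\val(x)$ whenever $x\in\Gamma$ and both nodes are in $X$. Let $\mn{finite}(X)$
say that, for some $\Gamma$,
\begin{itemize}
\item the cells of $\Gamma$ in any one node are covered by at most two lists;
\item every node of $X$ is reachable along arcs from a single node of $X$; and
\item no set of arcs forms an injective, non-surjective map from a subset of $X$
to itself.
\end{itemize}

\begin{lemma}\label{lem:finite}
If $\mn{finite}(X)$ holds, then $X$ is finite. If $(X,D)$ is an
$\ell$-obstruction with $|X\cup D|$ as small as possible, then $\mn{finite}(X)$
holds.
\end{lemma}

\begin{proof}
The first condition makes all outdegrees finite. If $X$ were infinite, the
second condition and K\H{o}nig's lemma would give an infinite simple path. Its
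arcs violate the third condition.

Now let $(X,D)$ be a smallest $\ell$-obstruction. Using~\ref{o1} repeatedly,
enumerate $X$ as $v_1,\dots,v_p$ so that $v_i$ owns an inner $\ell$-list $L_i$
with fewer than $3n$ entries in $\{v_i,\dots,v_p\}$. Take a $k$-dense set $K$ as
in~\ref{o2}, and choose for each of its nodes a list witnessing density. Let
$\Gamma$ consist of the cells of all chosen lists, and let $X'\subseteq X$ be
the set reachable from some fixed node of $K$.

The chosen lists with owners in $X'$ are inner for $(X',D)$. This region
satisfies~\ref{o1}: given $Z$, take $L_i$ for the least $i$ with $v_i\in Z$. It
satisfies~\ref{o2} with the set $K\cap X'$. So $X'=X$ by minimality, and
$\Gamma$ has the three properties.
\end{proof}

\subsection{The Formula}

For a set of nodes $F$, call a list \emph{$F$-certified} if its header $H$
satisfies $\mn{triple}(H,F)$. In that case $F$ is finite and non-empty, and the
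list is an $|F|$-list. Let $\mn{heavy}(L,Z)$ say that there are three pairwise
disjoint sets $W\subseteq Z$ with $\mn{run}(L,W)$.

The MSO formula $\theta(E)$ says that there are sets of nodes $F,X,D$, with
$X\ne\emptyset$ and $X\cap D=\emptyset$, such that the following hold.
\begin{enumerate}[label=(F$_\arabic*$),start=0,leftmargin=*]
\item\label{f0} $\mn{finite}(X)$.
\item\label{f1} Each non-empty $Z\subseteq X$ contains the owner of an
$F$-certified inner list $L$ for which $\mn{heavy}(L,Z)$ fails.
\item\label{f2} There is a set $R$ that equals $F$ or satisfies
$\mn{run}(L_0,R)$ for some $F$-certified list $L_0$, and there is a non-empty
$K\subseteq X$, such that
\begin{itemize}
\item $D$ is the union of two sets, each related by $\mn{eq}$ to a subset of
$R$; and
\item each node of $K$ owns an $F$-certified inner list with a set
$Y\subseteq K\cup D$ of entries satisfying $\mn{triple}(Y,R)$.
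\end{itemize}
\end{enumerate}
Here, as before, a list is inner if its owner is in $X$ and its entries are in
$X\cup D$.

Condition~\ref{f1} may accept a list with many entries in $Z$, merely because
too few disjoint paths are available to count them. So a region accepted by
$\theta$ need not be an obstruction. We show that it always contains one.

\begin{proof}[Proof of Theorem~\ref{thm:mso}]
It suffices to show that an acyclic $(\Ii,E)$ satisfies $\theta$ if and only if
it has an $\ell$-obstruction for some $\ell$.

Suppose that it has an $\ell$-obstruction, and take one, $(X,D)$, with
$|X\cup D|$ as small as possible. By~\ref{o1} for singletons, each node of $X$
owns an inner $\ell$-list. Parts inherit~\ref{o1}, so $(X,D)$ is tight. By
Lemma~\ref{lem:count} we can choose $F\subseteq X$ with $|F|=\ell$, and every
inner $\ell$-list is then $F$-certified. Lemma~\ref{lem:finite} gives~\ref{f0}.
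Condition~\ref{f1} follows from~\ref{o1} and Lemma~\ref{lem:run}(1).

For~\ref{f2}, take $k$ from~\ref{o2} and let $K=K_k$. If $k=\ell$, put $R=F$. If
$k=n$, take an inner $\ell$-list $L_0$ with at least $3n$ entries in $K\cup D$.
At least $n$ of them are in $K$. Let $R$ consist of $n$ of these, so that
$\mn{run}(L_0,R)$ holds by Lemma~\ref{lem:run}(2). In both cases $R\subseteq K$
has $k$ elements, and both requirements of~\ref{f2} follow from
Lemma~\ref{lem:count}.

Conversely, let $F,X,D$ witness $\theta$. By~\ref{f1} for singletons,
$\ell=|F|$ is a positive integer and each node of $X$ owns an inner $\ell$-list.
The set $X$ is finite by Lemma~\ref{lem:finite}. By Lemma~\ref{lem:run}(1),
$|R|$ is a finite member of $\{\ell,n\}$, where $n=n_\ell$. So~\ref{f2}
and~\eqref{eq:sound} show that $(X,D)$ is a region satisfying~\ref{o2}.

Replace $(X,D)$ by a proper part satisfying~\ref{o2} for as long as this is
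possible. By Lemma~\ref{lem:part} this preserves~\ref{f1}, because certification
and $\mn{heavy}$ do not refer to the region. We end with a tight region
satisfying~\ref{f1}, which we again call $(X,D)$.

Assume that some non-empty $Z\subseteq X$ violates~\ref{o1}. Then every inner
$\ell$-list with owner in $Z$ has at least $3n$ entries in $Z$. Each node of $Z$
owns such a list, so $n$ is finite and $Z$ is $n$-dense. Hence $Z\subseteq K_n$.
Now take the list $L$ that~\ref{f1} provides for $Z$. Its entries in $Z$ include
three disjoint sets $W$ of size $n$, and each satisfies $\mn{run}(L,W)$ by
Lemma~\ref{lem:run}(2). Thus $\mn{heavy}(L,Z)$ holds, a contradiction. So
$(X,D)$ is an $\ell$-obstruction.
\end{proof}

\section{Finite Entailment for \EL{} and OWL 2 QL}\label{sec:undec}

By Lemma~\ref{lem:hom} and Theorem~\ref{thm:mso}, $Q$ is an HMSO query. For
$\ell\ge1$, let $\Tt_\ell$ consist of the inclusions
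\begin{gather*}
 C_i\sqsubseteq\exists r.C_{\min(i+1,\,3\ell+1)},\qquad
 C_i\sqsubseteq\exists s.C_1\qquad(1\le i\le3\ell+1),\\
 C_1\sqsubseteq\mn{Start},\qquad C_i\sqsubseteq\mn{Head}\quad(1\le i\le3\ell),
 \qquad C_{3\ell+1}\sqsubseteq\mn{Tail}.
\end{gather*}

\begin{lemma}\label{lem:red}
If $U$ does not halt on $\ell$, then $Q$ holds in every finite model of
$\Tt_\ell$ in which $C_1$ is non-empty. If $U$ halts on $\ell$, then $Q$ fails
in some such model $\Gg_\ell$, in which $r$ and $s$ are total functions.
\end{lemma}

\begin{proof}
Suppose that $n_\ell=\infty$. Let $\Ii$ be such a model, let $(\Ii,E)$ be
acyclic, and let $X$ be the set of nodes that meet $C_1^\Ii$. From any element
of $C_1^\Ii$, follow the $r$-successors required by $\Tt_\ell$. All elements on
this path are cells with values in $X$. One of them, after the first $3\ell$,
lies in $E$. Otherwise the path would be an infinite sequence of steps, giving a
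$\prec$-cycle because $\Ii$ is finite. Stopping at the first such element yields
an $\ell$-list that is inner for $(X,\emptyset)$. Hence $(X,\emptyset)$
satisfies~\ref{o1}, and it satisfies~\ref{o2} with $k=\ell$.

Suppose now that $n=n_\ell$ is finite, and put $p=5n$, so that $p>3\ell+1$. The
domain of $\Gg_\ell$ is $\{1,\dots,p\}^2$. The element $(j,i)$ belongs to
$C_{\min(i,\,3\ell+1)}$ and to exactly those of $\mn{Start}$, $\mn{Head}$,
$\mn{Tail}$ that $\Tt_\ell$ then requires. Its $r$-successor is
$(j,\min(i+1,p))$ and its $s$-successor is $(i,1)$. This is a model of
$\Tt_\ell$.

Let $E=\{(j,p)\mid 1\le j\le p\}$. The nodes are the $p$ rows
$\{j\}\times\{1,\dots,p\}$. The loops at $E$ are not steps, so $\prec$ relates
each row only to the next one and is acyclic. Each node owns exactly one list.
It is an $\ell$-list, and all $p$ nodes are its entries. An obstruction $(X,D)$
would therefore be an $\ell$-obstruction with $|X\cup D|=5n$ and $|D|\le2n$.
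Then every list has at least $3n$ entries in $X$, and~\ref{o1} fails for $Z=X$.
\end{proof}

Thus $(\Tt_\ell,\{C_1(a)\})\fin Q$ if and only if $U$ does not halt on $\ell$,
and we obtain our first main result.

\begin{theorem}\label{thm:undec}
There is a fixed HMSO query whose finite entailment is $\Pi^0_1$-complete, even
for KBs with a single assertion and only inclusions of the forms
$A\sqsubseteq B$ and $A\sqsubseteq\exists r.B$.
\end{theorem}

By Fact~\ref{fact:tw}, it follows that no computable function of the KB bounds
the treewidth needed for a finite counter-model to this query.

\section{Finite Tree-like Model Property}\label{sec:dich}

We now fix the KB and let the query vary.

\begin{definition}
A KB $\Kk$ has the \emph{finite tree-like model property} if there is a number
$k$ such that, for each finite model $\Ii$ of $\Kk$, some finite model of $\Kk$
of treewidth at most $k$ maps homomorphically to $\Ii$.
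\end{definition}

\begin{theorem}\label{thm:dich}
Let $\Kk$ be an \ALCI{} KB in normal form. If $\Kk$ has the finite tree-like
model property, then finite entailment of HMSO queries from $\Kk$ is decidable.
Otherwise it is $\Pi^0_1$-complete. Given $\Kk$, one can decide which case
holds.
\end{theorem}

The first statement is immediate from Fact~\ref{fact:tw}. For the others, fix
$\Kk=(\Tt,\Aa)$. In the rest of this section, all interpretations are restricted
to the concept and role names of $\Kk$.

\subsection{Blueprints}

A \emph{type} is a set of concept names that satisfies the Boolean inclusions of
$\Tt$. The type of an element is the set of concept names it belongs to. A
\emph{transition} is a triple $(t,\rho,t')$ of two types and a role, such that a
$\rho$-edge from an element of type $t$ to one of type $t'$ violates no
inclusion $A\sqsubseteq\forall\rho.B$ or $A\sqsubseteq\forall\rho^-.B$ of $\Tt$.
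A \emph{need} of $t$ is a pair $(\rho,B)$ with $A\sqsubseteq\exists\rho.B$ in
$\Tt$ for some $A\in t$. It is \emph{met} by a $\rho$-edge to a type containing
$B$. An assignment $\tau$ of types to the individuals \emph{respects} $\Aa$ if
$A\in\tau(a)$ for all $A(a)\in\Aa$, and $(\tau(a),r,\tau(b))$ is a transition
for all $r(a,b)\in\Aa$.

\begin{definition}
A \emph{blueprint} is a finite directed graph whose vertices include the
individuals, with vertices labelled by types and edges by roles, such that:
\begin{itemize}
\item the types of the individuals respect $\Aa$, no edge enters an individual,
and every vertex is reachable from an individual;
\item each other vertex $v$ has a transition $(t_0,\rho,t)$ such that $v$ has
type $t$, and every edge entering $v$ has label $\rho$ and a source of type
$t_0$;
\item every open need of a vertex is met by an outgoing edge.
\end{itemize}
A need of an individual is \emph{open} if no role assertion, read in either
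direction, meets it. A need of a vertex with transition $(t_0,\rho,t)$ is
\emph{open} if a $\rho^-$-edge to $t_0$ does not meet it. A blueprint is
\emph{thin} if no vertex has two outgoing edges that lie on directed cycles.
\end{definition}

Parallel edges with different labels count as different edges. Together with the
role assertions, a blueprint forms a finite model of $\Kk$, which we denote by
the same letter. We study the following condition.
\begin{itemize}
\item[$(\ast)$] For each finite model $\Ii$ of $\Kk$, some thin blueprint maps
homomorphically to $\Ii$.
\end{itemize}

\begin{lemma}\label{lem:thin}
Condition $(\ast)$ implies the finite tree-like model property, and it is
decidable.
\end{lemma}

\begin{proof}
Each strongly connected component of a thin blueprint is a single vertex or a
simple cycle. Unfold the acyclic graph of components into a forest, giving each
edge between components its own copy of the target component. The result is a
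blueprint that maps homomorphically to the original one. Apart from the role
assertions it is a forest of cycles, so its treewidth is at most
$|\mn{ind}(\Aa)|+1$.

For decidability we use unary fixpoint variables $X_\sigma,Y_\sigma$, one pair
for each transition $\sigma=(t_0,\rho,t)$. Let $\Phi_\sigma(\bar X,\bar Y)$ hold
at an element $d$ if $d$ belongs to all names in $t$, and there is a set of
transitions $\sigma'=(t,\rho',t')$ that meets the open needs of $\sigma$ and has
the following property: for each $\sigma'$ in the set, $d$ has a
$\rho'$-successor in $X_{\sigma'}$, except that for at most one $\sigma'$ a
$\rho'$-successor in $Y_{\sigma'}$ suffices. Let $\bar X^*$ be the least
fixpoint of $\bar X\mapsto\nu\bar Y.\bar\Phi(\bar X,\bar Y)$, where $\nu$
denotes the greatest fixpoint. Let $\Theta$ say that, for some $\tau$ respecting
$\Aa$, each individual $a$ belongs to all names in $\tau(a)$, and its open needs
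are met by transitions $\sigma'=(\tau(a),\rho',t')$ for which $a$ has a
$\rho'$-successor in $X^*_{\sigma'}$.

A finite model $\Ii$ satisfies $\Theta$ if and only if a thin blueprint maps to
it. Indeed, let $h$ be a homomorphism from a thin blueprint. Then
$h(v)\in X^*_\sigma$ for each vertex $v$ with transition $\sigma$, by bottom-up
induction on the components. The at most one edge from $v$ that stays in its
component is handled by $\bar Y$. Conversely, if $\Theta$ holds, take as vertices
the individuals and the pairs $(d,\sigma)$ with $d\in X^*_\sigma$. Give each
pair the edges that justify it at the first stage of the least fixpoint
iteration containing it, and keep the part reachable from the individuals. No
edge between pairs increases the stage, and at most one edge from each pair
preserves it. So this blueprint is thin.

Thus $(\ast)$ fails exactly if $\Kk\wedge\neg\Theta$ has a finite model. Replace
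the individuals by existentially quantified, pairwise distinct variables under a
fresh guard. This gives a sentence of guarded fixpoint logic, and finite
satisfiability is decidable for that logic~\cite{BB12}.
\end{proof}

\subsection{The Undecidable Case}

Suppose that $(\ast)$ fails. We look for two cycles that a counter-model cannot
avoid, and let them play the roles of $r$ and $s$. Given a blueprint $\Pp$ and a
homomorphism $h\colon\Jj\to\Pp$, call $x\in\Delta^\Jj$ \emph{full} if $x$ and
$h(x)$ have the same type.

\begin{lemma}\label{lem:rigid}
For each finite model $\Ii$ of $\Kk$ there is a blueprint $\Pp$ that maps
homomorphically to $\Ii$ and has the following properties.
\begin{enumerate}
\item Every edge meets an open need of its source.
\item Let $\Jj$ be a model of $\Kk$ and $h\colon\Jj\to\Pp$ a homomorphism. Then
all individuals are full. If $x$ is full and $\Pp$ has an edge with label $\rho$
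from $h(x)$ to $v$, then $x$ has a full $\rho$-successor $y$ with $h(y)=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair $(d,t)$ \emph{viable} if some model of $\Tt$ has a map to $\Ii$ that
preserves concept and role names and sends an element of type $t$ to $d$. Among
the assignments $\tau$ that respect $\Aa$ and make all pairs $(a,\tau(a))$
viable, choose one that is minimal under pointwise inclusion. Such assignments
exist, since the types in $\Ii$ give one.

The candidate vertices are the individuals $a$, with type $\tau(a)$ and lying
\emph{over} $a$, and the pairs $(d,(t_0,\rho,t))$ of an element and a transition
with $(d,t)$ viable, with type $t$ and lying over $d$. Let $u$ be a candidate of
type $t$ over $d$. A \emph{menu} for $u$ is a set of triples $(\rho,e,t')$ that
meets all open needs of $u$, where each triple has $(d,e)\in\rho^\Ii$, a viable
pair $(e,t')$, and a transition $(t,\rho,t')$. A menu exists because $(d,t)$ is
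viable.

Order triples with the same $\rho$ and $e$ by inclusion of their types. Take a
menu whose downward closure is minimal under inclusion, and let $M_u$ be the set
of its maximal triples. Then $M_u$ is a menu and an antichain, and
\begin{equation}\label{eq:menu}
 \text{every menu for $u$ inside the downward closure of $M_u$ contains $M_u$.}
\end{equation}
For each $(\rho,e,t')\in M_u$, add an edge with label $\rho$ from $u$ to
$(e,(t,\rho,t'))$. The part reachable from the individuals is a blueprint $\Pp$.
Sending each vertex to the element it lies over is a homomorphism to $\Ii$.
By~\eqref{eq:menu} no triple can be dropped from $M_u$, which gives the first
property.

Let $h\colon\Jj\to\Pp$ be as in the second property. The types of the
individuals in $\Jj$ respect $\Aa$, give viable pairs, and are contained in
those assigned by $\tau$. By minimality, the individuals are full. Now let $x$
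be full, with $u=h(x)$ of type $t$. For each open need $(\rho,B)$ of $u$, choose
a $\rho$-successor $y\in B^\Jj$ of $x$. The type of $h(y)$ contains $B$. As the
need is open, the $\rho$-edge from $u$ to $h(y)$ stems neither from a role
assertion nor from an edge entering $u$. So $h(y)=(e,(t,\rho,t'))$ for some
$(\rho,e,t')\in M_u$, and the type $t_y$ of $y$ is contained in $t'$.

The triples $(\rho,e,t_y)$ obtained in this way form a menu inside the downward
closure of $M_u$. By~\eqref{eq:menu}, every triple of $M_u$ occurs among them.
For the corresponding $y$ we have $t_y=t'$, because $M_u$ is an antichain. Hence
$y$ is full and is mapped to the target of the edge given by that triple.
\end{proof}

\begin{lemma}\label{lem:hard}
If $(\ast)$ fails, then there is a computable sequence of HMSO queries
$\psi_\ell$ such that $\Kk\fin\psi_\ell$ if and only if $U$ does not halt on
$\ell$.
\end{lemma}

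\begin{proof}
Apply Lemma~\ref{lem:rigid} to a model violating $(\ast)$. The blueprint $\Pp$
is not thin, so some vertex $w$ has two outgoing edges $e_r,e_s$ on directed
cycles. It is not an individual. Extend these edges to closed walks
$\pi_r,\pi_s$ that return to $w$ only at their ends.

Let $h\colon\Jj\to\Pp$ be a homomorphism. Define a relation $r_h$ on
$h^{-1}(w)$: it connects $x$ to $y$ if some path from $x$ to $y$ in $\Jj$
follows the roles of $\pi_r$ and is mapped by $h$ to the vertex sequence of
$\pi_r$. Define $s_h$ likewise from $\pi_s$. A colouring
$c\colon h^{-1}(w)\to\{1,\dots,3\ell+1\}$ is \emph{consistent} if $r_h$ leads
from colour $i$ only to colour $\min(i+1,3\ell+1)$, and $s_h$ leads only to
colour $1$. Let $\Jj_{h,c}$ have domain $h^{-1}(w)$ and roles $r_h,s_h$. It
interprets $C_i$ as $c^{-1}(i)$, and $\mn{Start}$, $\mn{Head}$, $\mn{Tail}$ as
the least sets that $\Tt_\ell$ allows. The query $\psi_\ell$ says:
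\begin{quote}
for every homomorphism $h$ to $\Pp$ and every consistent colouring $c$, the set
$h^{-1}(w)$ is non-empty and $\Jj_{h,c}\models Q$.
\end{quote}
Both $h$ and $c$ have finite range, and $r_h,s_h$ are first-order definable from
$h$. So $\psi_\ell$ is an MSO sentence, computable from $\ell$.

It is closed under homomorphisms. Let $g\colon\Jj\to\Jj'$ be one, let
$\Jj\models\psi_\ell$, and let $h',c'$ be given for $\Jj'$. Then $h=h'\circ g$
is a homomorphism, $c=c'\circ g$ is consistent, and $g$ maps $\Jj_{h,c}$
homomorphically to $\Jj'_{h',c'}$. Now apply Lemma~\ref{lem:hom}.

Suppose that $U$ does not halt on $\ell$. Let $\Jj$ be a finite model of $\Kk$,
with $h$ and $c$ as above. By Lemma~\ref{lem:rigid}(2), $h^{-1}(w)$ contains a
full element, and each full element in it has a full $r_h$-successor and a full
$s_h$-successor. The full elements of $\Jj_{h,c}$ therefore induce a finite
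model of $\Tt_\ell$ in which $C_1$ is non-empty. By Lemmas~\ref{lem:red}
and~\ref{lem:hom}, $\Jj_{h,c}\models Q$.

Suppose that $U$ halts on $\ell$. Take $\Gg_\ell$ from Lemma~\ref{lem:red} and
fix an element $x_0$ of it. Let $f_{e_r}$ and $f_{e_s}$ be the functions that
interpret $r$ and $s$ in $\Gg_\ell$, and let $f_e$ be the identity for all other
edges $e$ of $\Pp$. Form a graph on the individuals and the pairs $(x,u)$, where
$x$ is an element of $\Gg_\ell$ and $u$ is a vertex of $\Pp$ other than an
individual. An edge $e$ from $u$ to $v$ gives edges from $(x,u)$ to $(f_e(x),v)$
for all $x$. If $u$ is an individual, it gives one edge from $u$ to $(x_0,v)$
instead. Labels are copied from $\Pp$. The part reachable from the individuals
is a blueprint $\Jj$, hence a finite model of $\Kk$, and the projection
$h\colon\Jj\to\Pp$ is a homomorphism.

If $\Pp$ has an edge with label $\rho$ from $u$ to $v$, it has no edge with
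label $\rho^-$ from $v$ to $u$. Otherwise the first edge would meet no open need
of $u$, contrary to Lemma~\ref{lem:rigid}(1). So a path in $\Jj$ that follows
$\pi_r$ or $\pi_s$ uses only copies of the edges of that walk, in their own
direction. It follows that $(x,w)\mapsto x$ maps $r_h$ into $r^{\Gg_\ell}$ and
$s_h$ into $s^{\Gg_\ell}$. Give $(x,w)$ the colour $i$ with
$x\in C_i^{\Gg_\ell}$. This colouring $c$ is consistent, and $\Jj_{h,c}$ maps
homomorphically to $\Gg_\ell$. Hence $\Jj_{h,c}\not\models Q$, and
$\Jj\not\models\psi_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
By Lemma~\ref{lem:thin}, $(\ast)$ implies the finite tree-like model property.
By Fact~\ref{fact:tw}, that property implies decidability of finite entailment.
By Lemma~\ref{lem:hard}, failure of $(\ast)$ implies $\Pi^0_1$-hardness. So
$(\ast)$, the finite tree-like model property, and decidability are equivalent.
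Finally, $(\ast)$ is decidable by Lemma~\ref{lem:thin}.
\end{proof}

\begin{corollary}
With the ABox $\{A(a)\}$, finite entailment of HMSO queries is decidable for the
TBox $\{A\sqsubseteq\exists r.A\}$ and undecidable for the TBox
$\{A\sqsubseteq\exists r.A,\ A\sqsubseteq\exists s.A\}$.
\end{corollary}

\begin{proof}
In the first case, following $r$-successors from $a$ in a finite model gives a
thin blueprint, namely a path that leads into a cycle. In the second case,
consider the vertices of a blueprint that carry $A$ and are entered by an edge
labelled $r$ or $s$. They form a non-empty set, and each of them has an $r$-edge
and an $s$-edge into this set. In a bottom strongly connected component of the
induced graph, both edges lie on cycles. So no blueprint is thin.
\end{proof}

\section{Outlook}

Closure under homomorphisms and definability in MSO suffice for unrestricted
entailment, but not for finite entailment. A general decidability theorem in the
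finite must therefore use some further property of the queries.

The query $Q$ is built for the reduction, and our results do not show
undecidability for any query language in practical use. In particular, they do
not cover queries definable in both MSO and Datalog. Theorem~\ref{thm:dich} also
depends on the normal form, because normalizing a TBox introduces concept names
that queries can see. It remains to extend the dichotomy to arbitrary TBoxes,
and to logics with number restrictions and transitive roles, where a model has
more ways to avoid the edges of a blueprint.

\end{document}
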